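\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}^{1,2}(\R^N)}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Concentration-compactness at the mountain pass level without the Ambrosetti--Rabinowitz condition}
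\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the equation $-\Delta u=f(x,u)$ on $\R^N$ with a general nonlinearity of critical growth, Tintarev obtained a solution at the mountain pass level $c$ from the Ambrosetti--Rabinowitz condition and the inequality $c<c_\infty$, where $c_\infty$ is the least mountain pass level of the asymptotic problems. We show that $c<c_\infty$ alone suffices, provided that no asymptotic nonlinearity has a balanced well, that is, a nonzero equilibrium $s_0$ such that the primitive vanishes at $s_0$ and is nonpositive between $0$ and $s_0$. No smoothness, sign or monotonicity is required of $f$. The proviso holds automatically for oscillatory critical nonlinearities whose selfsimilar limits have primitives that are positive somewhere on each half-line. It cannot be omitted: we construct an equation with a single balanced well, with $c<c_\infty$, and with no nonzero solution.
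\end{abstract}

\section{Introduction}
This paper concerns nonzero solutions $u\in\D$, $N>2$, of the equation
\be\label{eq}
-\Delta u=f(x,u)\quad\mbox{in }\R^N,
\ee
where $f$ is a Carath\'eodory function of critical growth:
\be\label{growth}
|f(x,s)|\le C_0|s|^{p-1},\qquad p=2^*=\frac{2N}{N-2}.
\ee
Let $F(x,s)=\int_0^sf(x,\sigma)\,d\sigma$ and $\|u\|^2=\int|\nabla u|^2$. The solutions are the critical points of
$$
G(u)=\frac12\|u\|^2-\int_{\R^N}F(x,u)\,dx,
$$
and the mountain pass level of $G$ is
\be\label{level}
c(G)=\inf\Big\{\max_{t\in[0,1]}G(\varphi_t):\ \varphi\in C([0,1],\D),\ \varphi_0=0,\ G(\varphi_1)<0\Big\},
\ee
with $\inf\emptyset=+\infty$. It is positive by the Sobolev inequality. A \emph{critical sequence} at a level $c$ is a sequence with $G(u_k)\to c$ and $G'(u_k)\to0$. Such a sequence can diverge for two reasons: it may be unbounded, or it may be bounded and lose mass through translations and dilations.

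\subsection{Problems with the Ambrosetti--Rabinowitz condition}
Unbounded critical sequences are usually excluded by the condition of Ambrosetti and Rabinowitz \cite{AR}:
\begin{itemize}
\item[(R)] there is $\mu>2$ such that $f(x,s)s\ge\mu F(x,s)$ for all $x$ and $s$.
\end{itemize}
Loss of mass is excluded, following Brezis and Nirenberg \cite{BN} and Lions \cite{Lions}, by a strict inequality between the level of the problem and the levels of its asymptotic problems.

Tintarev \cite{T} carried out this program for nonlinearities that oscillate about the critical power. He assumed that $f$ has a limit $f_0$ under translations and two limits $f_\pm$ under discrete dilations. His Theorem~3.2 states that if (R) holds and $c(G)$ lies below the three asymptotic levels, then the Palais--Smale condition holds at $c(G)$, so that $c(G)$ is a critical value. The level in \cite{T} is defined by paths along which $G\to-\infty$. It is never smaller than \eqref{level}. The two levels coincide under (R), and also for autonomous $f$, because a path that has reached a point $u$ with $G(u)<0$ can then be continued by $tu$, respectively by $u(\cdot/t)$, $t\ge1$.

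Do \'O and Ferraz \cite{dOF1,dOF2} extended this theorem to the fractional Laplacian and to singular potentials, and Ferraz \cite{Ferraz} treated asymptotically periodic problems with positive mass. In all their non-autonomous results with oscillatory critical growth, the critical term is still subject to (R).

\subsection{Problems without the Ambrosetti--Rabinowitz condition}
Autonomous problems do not need (R), since dilations reduce them to constrained extremal problems; see Berestycki and Lions \cite{BL}, Flucher and M\"uller \cite{FM} and \cite[Section~2]{T}. When $f$ depends on $x$, the monotonicity trick of Struwe and Jeanjean \cite{J} gives bounded critical sequences for almost every value of an auxiliary parameter. To reach a prescribed value of the parameter one needs an a priori bound. This is obtained either from another inequality between $f(x,s)s$ and $F(x,s)$, or from the Poho\v{z}aev identity together with a restriction on the derivative in $x$, as in Jeanjean and Tanaka \cite{JT} and Azzollini and Pomponio \cite{AP}.

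It is natural to ask whether (R) can simply be deleted from Tintarev's theorem. The answer involves the following notion.

\begin{definition}\label{well}
Let $h\in C(\R)$ and $H(s)=\int_0^sh$. A number $s_0\ne0$ is a \emph{balanced well} of $h$ if $h(s_0)=H(s_0)=0$ and $H\le0$ between $0$ and $s_0$.
\end{definition}

We prove that if no asymptotic nonlinearity has a balanced well, then the inequality $c(G)<c_\infty$ by itself makes $c(G)$ a critical value. In the setting of \cite{T} balanced wells are absent as soon as the primitives of $f_\pm$ are positive somewhere on each half-line. The function $F$ may then change sign infinitely often, and nothing is assumed about $f$ on bounded sets beyond \eqref{growth}. We also prove that the answer to the question is negative in general: one balanced well can destroy all nonzero solutions.

The a priori bound comes from the order structure. For nonnegative $z$ in the component of $\{G<c(G)\}$ that contains $0$, every function between $0$ and $z$ has nonnegative energy. Hence lowering $z$ can save at most the amount $c(G)$ in total, and all but boundedly many rescalings of $z$ are nearly minimal under downward perturbations. A Liouville theorem then shows that these rescalings are small.

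Several ingredients are known. Comparing a path with its maximum and minimum with a fixed function is a classical cut-and-paste argument; a geometric version is used for sweepouts by Chambers and Liokumovich \cite{CL}. Critical sequences are localized as by Ghoussoub and Preiss \cite{GP}. Deriving bounds from Liouville theorems for stable solutions goes back to Bahri and Lions \cite{BaL}, and we use the doubling argument of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. Our Liouville theorem rests on the inequality of Sternberg and Zumbrun \cite{SZ}. The result closest to it is that of Liu, Wang, Wei and Wu \cite{LWWW}, who exclude nonconstant stable solutions when there is no one-dimensional stable profile and the zeros of the nonlinearity satisfy a nondegeneracy condition. Here the nonlinearity is merely continuous and may oscillate at all scales.

\vskip 5mm
Section~2 proves the Liouville theorem for the asymptotic problems. Section~3 contains the a priori bound and the existence result, Theorem~\ref{main}. Section~4 contains the counterexample, Theorem~\ref{counter}. The second variation inequality and three standard tools are collected in the Appendix. We write $u^\pm=\max(\pm u,0)$ and $B_r=B_r(0)$.

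\section{Autonomous critical problem}
In this section $h\in C(\R)$ satisfies $|h(s)|\le C_0|s|^{p-1}$. We set
$$
H(s)=\int_0^sh,\qquad e_h(U)=\frac12|\nabla U|^2-H(U),\qquad G_h(U)=\int_{\R^N}e_h(U).
$$
The rescaling $U\mapsto\rho^{\frac{N-2}2}U(y+\rho\,\cdot)$ takes solutions of
\be\label{aut}
-\Delta U=h(U)
\ee
to solutions of the same equation with the \emph{dilate} $h_\rho(s)=\rho^{\frac{N+2}2}h(\rho^{-\frac{N-2}2}s)$ in place of $h$. Weak solutions of class $H^1_\loc$ are locally bounded \cite{BK}, so they belong to $W^{2,q}_\loc\cap C^1$ for all $q<\infty$. This regularity suffices for the local Poho\v{z}aev identity: for every smooth $\eta$ compactly supported in the domain of $U$,
\be\label{poh}
\int\big(Ne_h(U)-|\nabla U|^2\big)\eta=\int\big[(x\cdot\nabla U)(\nabla U\cdot\nabla\eta)-e_h(U)\,x\cdot\nabla\eta\big].
\ee
Let $\kappa_h=\sup_{\|u\|=1}\int H(u)$. The next statement is essentially contained in \cite[Sections~2 and~3]{T}.

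\begin{proposition}\label{ground}
{\rm(i)} If $U\in\D\setminus\{0\}$ solves \eqref{aut}, then $G_h(U)\ge c(G_h)$.

{\rm(ii)} Let $\kappa_h>0$ be attained at $W$. Assume that $F(x,s)\ge H(s)$, with strict inequality for all $x$ whenever $s$ lies in a set $I$ such that $|\{W\in I\}|>0$. Then
$$
c(G)\le\max_{t>0}G(W(\cdot/t))<c(G_h),\qquad \lim_{t\to\infty}G(W(\cdot/t))=-\infty .
$$
\end{proposition}
\begin{proof}
For $u\in\D$ the path $t\mapsto u(\cdot/t)$ is continuous and starts at $0$, and
$$
G_h(u(\cdot/t))=\frac12t^{N-2}\|u\|^2-t^N\int H(u).
$$
In (i), identity \eqref{poh} gives $\|U\|^2=p\int H(U)$. So for $u=U$ this function is maximal at $t=1$ and tends to $-\infty$.

In (ii), dilation shows that $\int H(u)\le\kappa_h\|u\|^p$ for all $u$. Therefore
$$
c(G_h)\ge\max_{r>0}\big(r^2/2-\kappa_hr^p\big)=\max_{t>0}G_h(W(\cdot/t)).
$$
It remains to note that $G(W(\cdot/t))<G_h(W(\cdot/t))$ for every $t>0$, and that the maximum of the left hand side is attained.
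\end{proof}

\begin{definition}
A nonnegative weak solution $U\in H^1_\loc(\Omega)$ of \eqref{aut} is \emph{$h$-minimal} in the open set $\Omega$ if
\be\label{min}
G_h(\phi)\ge0\qquad\mbox{and}\qquad\int_\Omega\big[e_h(U-\phi)-e_h(U)\big]\ge0
\ee
for every $\phi\in H^1$ with compact support in $\Omega$ and $0\le\phi\le U$.
\end{definition}

This property is preserved by rescaling. It is also preserved when $h_k\to h$ locally uniformly and $U_k\to U$ in $H^1_\loc$: test the inequalities for $U_k$ with $\min(\phi,U_k)$, which converges to $\phi$ in $H^1$.

\begin{lemma}\label{oneD}
If $h$ has no positive balanced well, then every bounded $h$-minimal solution in $\R^N$ of the form $U=v(x_1)$ is zero.
\end{lemma}
\begin{proof}
The functions $v'$ and $v''$ are bounded, and $P=\frac12v'^2+H(v)$ is constant. Let $m=\inf v$. Along some sequence $v\to m$ and $v'\to0$, so $P=H(m)$.

Let $\chi_R$ be a radial cut-off, equal to $1$ up to radius $R$ and to $0$ beyond $R+1$, with $|\nabla\chi_R|\le1$. Take $\phi=\sigma\chi_R$ with $0\le\sigma\le m$ in the first inequality of \eqref{min}. Letting $R\to\infty$ gives $H(\sigma)\le0$. Thus $H(v)\le P\le0$, and $H\le0$ on $[0,\sup v]$.

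In the second inequality take $\phi=v(x_1)\chi_R(x_1)\chi_S(x_2,\dots,x_N)$, divide by $S^{N-1}$ and let $S\to\infty$. Since $e_h(v)=v'^2-P$, we get
\be\label{1d}
\int_{-R}^R(v'^2-P)\le C\int_{R<|t|<R+1}(v'^2+v^2).
\ee
The right hand side is bounded. Hence $P=0$ and $v'\in L^2(\R)$, so $v'\to0$ at $\pm\infty$. If $|t_k|\to\infty$ and $v(t_k)\to s$, then $v(t_k+\cdot)\to s$ locally uniformly, whence $h(s)=0$ and $H(s)=P=0$. As there is no positive balanced well, $s=0$. So the right hand side of \eqref{1d} tends to zero, and $v=0$.
\end{proof}

For the rest of this section let $\HH$ be a family of nonlinearities as above with these properties: it is compact for locally uniform convergence, it contains all dilates of its members, and no member has a positive balanced well. On the set $\{\nabla U\ne0\}$ put
$$
\nu=\frac{\nabla U}{|\nabla U|},\qquad
\A(U)^2=|D^2U\,(I-\nu\otimes\nu)|^2=|D^2U|^2-\big|\nabla|\nabla U|\big|^2,
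$$
and put $\A(U)=0$ elsewhere. By Lemma~\ref{SZ}, an $h$-minimal solution in $\R^N$ satisfies
\be\label{sz}
\int\A(U)^2\eta^2\le\int|\nabla U|^2|\nabla\eta|^2
\ee
for all Lipschitz $\eta\ge0$ with compact support. The next lemma bounds $\A(U)$ from below.

\begin{lemma}\label{flat}
There is $L_0\ge1$ with the following property. If $h\in\HH$, $U$ is $h$-minimal in $\R^N$, $t>0$ and $U(x)\ge t^{-\frac{N-2}2}$, then
$$
\int_{B_{L_0t}(x)}\A(U)^2\ge\frac1{L_0t^2}.
$$
\end{lemma}
\begin{proof}
Suppose not. After rescaling we obtain minimal solutions $U_k$, with nonlinearities in $\HH$, such that $U_k(0)\ge1$ and $\int_{B_k}\A(U_k)^2<1/k$. Apply Lemma~\ref{doubling} to $U_k^{2/(N-2)}$ on $B_k$. It gives $y_k$ and $\rho_k\le1$ such that $V_k=\rho_k^{\frac{N-2}2}U_k(y_k+\rho_k\cdot)$ satisfies
$$
V_k(0)=1,\qquad V_k\le2^{\frac{N-2}2}\mbox{ on }B_{k/2},\qquad\int_{B_{k/2}}\A(V_k)^2\le\rho_k^2/k .
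$$
Along a subsequence $V_k\to V$ in $C^1_\loc$ and weakly in $W^{2,2}_\loc$. The limit is bounded and $h$-minimal for some $h\in\HH$, and $V(0)=1$.

On $O=\{\nabla V\ne0\}$ the normals converge locally uniformly, so $D^2V(I-\nu\otimes\nu)=0$ there. Hence $D\nu=|\nabla V|^{-1}(I-\nu\otimes\nu)D^2V=0$ in $O$, and $\nabla V$ is locally constant in the directions orthogonal to $\nu$. For $x_0\in O$, the set where $\nabla V=\nabla V(x_0)$ therefore meets the hyperplane $x_0+\nu(x_0)^\perp$ in a relatively open and closed set, and so contains it. Two such hyperplanes cannot cross. Thus $V$ depends on one variable only, which contradicts Lemma~\ref{oneD}.
\end{proof}

\begin{proposition}\label{liouville}
Let $h\in\HH$. Then $U=0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $U$ is $h$-minimal in $\R^N\setminus\{0\}$ and $\sup_{r>0}\int_{r<|x|<2r}U^p<\infty$;
\item[\rm(ii)] $U$ is $h$-minimal in $\R^N$ and $\int_{B_R}U^p=O(R^N)$ as $R\to\infty$.
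\end{itemize}
\end{proposition}
\begin{proof}
(i) Let
$$
T(r)=\int_{r/2<|x|<2r}\big(|\nabla U|^2+|x|^{-2}U^2+U^p\big).
$$
By the H\"older and Caccioppoli inequalities, $T$ is bounded. Let $0\le\eta\le1$ be equal to $1$ for $r\le|x|\le R$ and supported in $r/2<|x|<2R$, with $|\nabla\eta|\le C/|x|$. We use \eqref{poh}, and then the second inequality of \eqref{min} with $\phi=\eta U$:
\be\label{neck}
\int_{r<|x|<R}|\nabla U|^2\le N\int_{r<|x|<R}e_h(U)+C\big(T(r)+T(R)\big)\le C'\big(T(r)+T(R)\big).
\ee
So the functions $\eta U$ are bounded in $\D$, uniformly in $r$ and $R$, and $U\in\D$. By the Hardy and Sobolev inequalities, $T(r)\to0$ as $r\to0$ and as $r\to\infty$. Now \eqref{neck} gives $U=0$.

(ii) Let $m(R)=\int_{B_R}U^p$. By \eqref{sz} and the Caccioppoli inequality,
$$
\int_{B_{2R}}\A(U)^2\le CR^{-2}\int_{B_{4R}}|\nabla U|^2\le CR^{-2}\big(1+m(8R)\big).
$$
For $0<t\le R/L_0$ let $E_t=\{x\in B_R:U(x)\ge t^{-\frac{N-2}2}\}$. Choose a maximal family of disjoint balls of radius $L_0t$ centered in $E_t$. By Lemma~\ref{flat} it has at most $C(t/R)^2(1+m(8R))$ members. The doubled balls cover $E_t$, so
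$$
t^{-N}|E_t|\le C(t/R)^2\big(1+m(8R)\big).
$$
Fix $0<\tau\le1/L_0$. We have $U^p\le2^Nt^{-N}$ on $E_t\setminus E_{t/2}$, and $U^p\le(\tau R)^{-N}$ on $B_R\setminus E_{\tau R}$. Summation over $t=2^{-i}\tau R$, $i\ge0$, yields
$$
m(R)\le C\tau^2\big(1+m(8R)\big)+C\tau^{-N},
$$
with $C$ independent of $R$ and $\tau$. For small $\tau$ this becomes $m(R)\le8^{-N-1}m(8R)+C'$. Iterating and using $m(R)=O(R^N)$, we get $m(R)\le2C'$ for all $R$. So (i) applies.
\end{proof}

\section{Non-autonomous critical problem in $\R^N$}
For $g=(y,\rho)\in\R^N\times(0,\infty)$ define
$$
T_gu=\rho^{\frac{N-2}2}u(y+\rho\,\cdot),\qquad
f_g(x,s)=\rho^{\frac{N+2}2}f\big(y+\rho x,\rho^{-\frac{N-2}2}s\big).
$$
Then $T_g$ is an isometry of $\D$, and $f_g$ satisfies \eqref{growth}. If $F_g$ and $G_g$ are the primitive and the functional associated with $f_g$, then $G_g(T_gu)=G(u)$. A sequence $g_k=(y_k,\rho_k)$ is called \emph{divergent} if $|y_k|+|\log\rho_k|\to\infty$. We assume that the problem is asymptotically autonomous:
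\begin{itemize}
\item[(A)] every divergent sequence has a subsequence along which, for some $h\in C(\R)$,
$$
\int_{B_R}\sup_{|s|\le R}|f_{g_k}(x,s)-h(s)|\,dx\to0\quad\mbox{for all }R>0 .
$$
\end{itemize}
Along a further subsequence, $f_{g_k}(x,\cdot)\to h$ locally uniformly for almost every $x$. Let $\HH$ be the set of all these limits $h$. It contains the dilates of its members, and a diagonal argument based on (A) shows that it is compact. We set
$$
c_\infty=\inf_{h\in\HH}c(G_h)\in(0,+\infty]
$$
and introduce the condition
\begin{itemize}
\item[(B)] no $h\in\HH$ has a balanced well.
\end{itemize}

Condition (A) includes the setting of \cite{T}, in which, for some $\gamma>1$, the limits
\be\label{limits}
f_0(s)=\lim_{|x|\to\infty}f(x,s),\qquad
f_\pm(s)=\lim_{j\in\Z,\ j\to\pm\infty}\gamma^{-\frac{N+2}2j}f\big(x,\gamma^{\frac{N-2}2j}s\big)
\ee
exist uniformly for bounded $s$, the last two also uniformly in $x$. In that case $\HH$ consists of the dilates of $f_0$, $f_+$ and $f_-$, and $c_\infty$ is the least of their three mountain pass levels.

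\begin{proposition}
Under \eqref{growth} and {\rm(A)}, $c(G)\le c_\infty$.
\end{proposition}
\begin{proof}
If $f_{g_k}\to h$ as in (A), then $G_{g_k}\to G_h$ pointwise. The functionals are equi-Lipschitz on bounded sets, so the convergence is uniform on every path. Hence $c(G)=c(G_{g_k})\le c(G_h)+o(1)$.
\end{proof}

Let $K$ be the connected component of the open set $\{G<c(G)\}$ that contains $0$.

\begin{theorem}\label{main}
Assume \eqref{growth}, {\rm(A)}, and either {\rm(B)} or {\rm(R)}. If
$$
c(G)<c_\infty,
$$
then $G$ has a critical point at the level $c(G)$ which is everywhere positive or everywhere negative.

If $f(x,s)=0$ for $s\le0$, then {\rm(B)} need only exclude positive balanced wells, and every critical sequence $u_k$ at the level $c(G)$ with $\dist(u_k,K)\to0$ has a convergent subsequence.
\end{theorem}

The case (R) is essentially \cite[Theorem~3.2]{T}, and we include it because the same argument covers it. Until the proof of the theorem we assume that $f(x,s)=0$ for $s\le0$ and that $c=c(G)<\infty$. The set $K$ is open and path connected, and $G\ge0$ on $K$ by \eqref{level}. Since $G(u^+)\le G(u)$, the continuous map $u\mapsto u^+$ takes $K$ into itself.

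\begin{lemma}\label{order}
If $z\in K$, $v\in\D$ and $0\le v\le z$, then $G(v)\ge0$.
\end{lemma}
\begin{proof}
Join $0$ to $z$ by a path $\varphi_t\ge0$ with $\max_tG(\varphi_t)=c-2\delta$, $\delta>0$. The number $m=\inf\{G(v):0\le v\le z\}$ is finite by \eqref{growth}. Suppose that $m<0$, and choose $v$ with $0\le v\le z$ and $G(v)<\min(0,m+\delta)$. Since $0\le\min(\varphi_t,v)\le z$,
$$
G(\max(\varphi_t,v))=G(\varphi_t)+G(v)-G(\min(\varphi_t,v))<c-\delta .
$$
The path $\max(\varphi_t,v)$ joins $v$ to $z$. Hence $v\in K$, which contradicts $G(v)<0$.
\end{proof}

For $0\le z\in K$ and an open set $\omega$, define the \emph{defect}
$$
\dfc(z;\omega)=\sup\{G(z)-G(z-\phi):\ \phi\in\D,\ 0\le\phi\le z,\ \phi=0\mbox{ a.e. outside }\omega\}.
$$
Perturbations in disjoint sets change $G$ additively. Lemma~\ref{order} therefore gives
\be\label{defect}
\sum_i\dfc(z;\omega_i)\le G(z)<c\qquad\mbox{for pairwise disjoint }\omega_i .
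\ee

Now fix a sequence with $G'(u_k)\to0$ and $\dist(u_k,K)\to0$. Choose $z_k\in K$ with $\|u_k-z_k\|\to0$. Then
\be\label{approx}
\int\nabla z_k\cdot\nabla\psi=\int f(x,u_k)\psi+o(1)\|\psi\|\qquad\mbox{uniformly in }\psi\in\D .
\ee
On $\{z_k<0\}$ we have $|f(x,u_k)|\le C_0|u_k-z_k|^{p-1}$. Taking $\psi=z_k^-$ thus shows that $\|z_k^-\|\to0$. We replace $z_k$ by $z_k^+$ and assume from now on that $z_k\ge0$.

\begin{lemma}\label{local}
There is $\eps_0=\eps_0(N,C_0)>0$ with the following property, which also holds for every subsequence of $z_k$. Let $g_k=(y_k,\rho_k)$ be divergent, let $Z_k=T_{g_k}z_k$, and let $\Omega$ be open. Assume that
\begin{itemize}
\item[\rm(a)] each point of $\Omega$ lies in an open ball $B$ with $\limsup\int_BZ_k^p\le\eps_0$;
\item[\rm(b)] $\dfc(z_k;y_k+\rho_k\omega)\to0$ for every open $\omega\Subset\Omega$.
\end{itemize}
Then a subsequence of $Z_k$ converges in $H^1_\loc(\Omega)$ to a solution that is $h$-minimal in $\Omega$ for some $h\in\HH$.
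\end{lemma}
\begin{proof}
Rescale \eqref{approx} and test it with $\eta^2Z_k$, where $\eta$ is a cut-off. This shows that $Z_k$ is bounded in $H^1_\loc(\Omega)$. Pass to a subsequence along which $f_{g_k}\to h$, $Z_k\rightharpoonup U$ in $H^1_\loc$, and both $Z_k$ and $T_{g_k}u_k$ tend to $U$ almost everywhere. The functions $f_{g_k}(x,T_{g_k}u_k)$ are bounded in $L^{p/(p-1)}_\loc$ and converge to $h(U)$ almost everywhere. So $U$ solves \eqref{aut}.

Let $w_k=Z_k-U$, and let $\eta$ be supported in a ball $B\Subset\Omega$ as in (a). Test the difference of the two equations with $\eta^2w_k$. Since $|w_k|\rightharpoonup0$ in $L^p(B)$ and $w_k\to0$ in $L^2(B)$, we obtain
$$
\|\eta w_k\|^2\le C\int\eta^2|w_k|^p+o(1)\le C'\eps_0^{2/N}\|\eta w_k\|^2+o(1),
$$
where $C'$ depends only on $N$ and $C_0$. For small $\eps_0$ the convergence is therefore strong.

Finally, let $\phi$ be as in \eqref{min} and put $\phi_k=\min(\phi,Z_k)$. Then $\phi_k\to\phi$ in $H^1$. By Lemma~\ref{order}, $G_{g_k}(\phi_k)\ge0$, and by (b), $G_{g_k}(Z_k-\phi_k)-G_{g_k}(Z_k)\ge-o(1)$. In the limit these give \eqref{min}.
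\end{proof}

The following a priori bound does not use the inequality $c<c_\infty$.

\begin{proposition}\label{bounded}
If no $h\in\HH$ has a positive balanced well, then $z_k$ and $u_k$ are bounded in $\D$.
\end{proposition}
\begin{proof}
1. Call a ball \emph{heavy} for $z_k$ if the integral of $z_k^p$ over it is at least $\eps_0$. We claim that there is $L\ge1$ such that, for $k\ge L$, every heavy ball $B_r(x)$ satisfies
\be\label{alt}
|x|\le Lr\qquad\mbox{or}\qquad\dfc(z_k;B_{Lr}(x))\ge1/L .
\ee
Suppose not. Then, after renaming a subsequence, there are heavy balls $B_{r_k}(x_k)$ for $z_k$ with $|x_k|>kr_k$ and $\dfc(z_k;B_{kr_k}(x_k))<1/k$.

Let $\varrho_k(x)$ be the least radius of a heavy ball centered at $x$. This function is positive and $1$-Lipschitz, and $\varrho_k(x_k)\le r_k$. Apply Lemma~\ref{doubling} to $1/\varrho_k$ on $B_{kr_k/2}(x_k)$. It gives a point $y_k$ such that $\rho_k=\varrho_k(y_k)\le r_k$ and
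$$
\varrho_k\ge\rho_k/2\quad\mbox{on }B_{k\rho_k/4}(y_k)\subset B_{kr_k/2}(x_k).
$$
Since $|y_k|\ge k\rho_k/2$, the sequence $g_k=(y_k,\rho_k)$ is divergent. Lemma~\ref{local} applies with $\Omega=\R^N$. The limit $U$ is $h$-minimal, $\int_{B_1}U^p=\eps_0$, and $\int_{B_{1/2}(x)}U^p\le\eps_0$ for all $x$. This contradicts Proposition~\ref{liouville}(ii).

2. Fix $k\ge L$. Consider the balls $B_{Lr}(x)$ such that $B_r(x)$ is heavy and the second alternative in \eqref{alt} holds. Their radii are bounded away from zero. Select one whose radius is at most twice the infimum of the radii, discard all that meet it, and repeat with the remaining ones. The selected balls are disjoint, so by \eqref{defect} the process stops after at most $cL$ steps.

Let $S_k$ consist of the origin and the centers of the selected balls. It has at most $n_0=1+cL$ points. Every heavy ball $B_r(x)$ satisfies $\dist(x,S_k)\le3Lr$. In other words,
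\be\label{light}
\int_{B_r(x)}z_k^p<\eps_0\qquad\mbox{whenever }3Lr<\dist(x,S_k).
\ee

3. For $a\in S_k$, $j\in\Z$ and an integer $m\ge1$, let
$$
P(a,j)=\{2^j\le|x-a|<2^{j+1}\},\qquad Q_m(a,j)=\{2^{j-m}<|x-a|<2^{j+m}\}.
$$
Call the pair $(a,j)$ \emph{$m$-regular} if $|j|\ge m$, $Q_m(a,j)\cap S_k=\emptyset$ and $\dfc(z_k;Q_m(a,j))\le1/m$. The annuli $Q_m(a,j)$ with $a$ fixed and $j$ in one residue class modulo $2m$ are disjoint. By \eqref{defect}, at most $n_0(2m+2mn_0+2cm^2)$ pairs fail to be $m$-regular.

We claim that for every $\eps>0$ there is $m\ge L$ such that
\be\label{small}
\int_{P(a,j)}z_k^p\le\eps\qquad\mbox{for all }k\ge m\mbox{ and all $m$-regular }(a,j).
\ee
Otherwise, after renaming a subsequence, the inequality fails for some $k$-regular pairs $(a_k,j_k)$. The sequence $g_k=(a_k,2^{j_k})$ is divergent. In the rescaled variables, a fixed point $x\ne0$ is at distance at least $|x|/2$ from $S_k$ for large $k$. By \eqref{light}, the integral of $Z_k^p$ over $B_{|x|/(8L)}(x)$ is then less than $\eps_0$. So Lemma~\ref{local} applies with $\Omega=\R^N\setminus\{0\}$, and the limit $U$ satisfies the hypotheses of Proposition~\ref{liouville}(i). But $\int_{1<|x|<2}U^p\ge\eps$, a contradiction.

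4. Let $k\ge m$. For an $m$-regular pair, \eqref{small} and the Sobolev inequality on an annulus give
$$
\int_{P(a,j)}z_k^p\le C\eps^{2/N}\int_{P(a,j)}\Big(|\nabla z_k|^2+\frac{z_k^2}{|x-a|^2}\Big),
$$
with $C=C(N)$. By the Hardy inequality, the sum over all such pairs is at most $Cn_0\eps^{2/N}\|z_k\|^2$.

Every $x\notin S_k$ belongs to some $P(a,j)$ with $|x-a|=\dist(x,S_k)$. For each pair that is not $m$-regular, these points can be covered by $C(N,L)$ balls of radius $2^j/(4L)$ to which \eqref{light} applies. Altogether,
$$
\frac12\|z_k\|^2\le c+C_0\int z_k^p\le C(m)+Cn_0\eps^{2/N}\|z_k\|^2,
$$
where $C(m)$ does not depend on $k$. Since $n_0$ does not depend on $\eps$, a small $\eps$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1. Suppose first that $f(x,s)=0$ for $s\le0$. We construct a critical sequence that approaches $K$. Note that $G=c$ on $\partial K$. Let $0<2\eps<c$, $\delta=\sqrt\eps$ and $S=\{u:\dist(u,\partial K)\le\delta\}$.

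Suppose that the hypothesis of Lemma~\ref{deform} holds, and let $\eta$ be the map it provides. Take a path $\varphi$ as in \eqref{level} with $\max_tG(\varphi_t)\le c+\eps$. The path $\eta(\varphi_t)$ has the same endpoints, so it meets $\partial K$ at some time $t$. Then $\varphi_t\in S$, and hence $c=G(\eta(\varphi_t))\le c-\eps$, which is absurd. So there is $u$ with
$$
|G(u)-c|\le2\eps,\qquad\dist(u,\partial K)\le3\sqrt\eps,\qquad\|G'(u)\|<8\sqrt\eps .
$$

2. Let $u_k$ be any critical sequence at the level $c$ with $\dist(u_k,K)\to0$, and let $z_k\ge0$ be as above. Under (B) the sequence is bounded by Proposition~\ref{bounded}. Under (R) it is bounded because $G(u_k)-\frac1\mu G'(u_k)u_k\ge(\frac12-\frac1\mu)\|u_k\|^2$. Pass to a subsequence with $z_k\rightharpoonup w$.

Suppose that $z_k\not\to w$ in $L^p$. By Lemma~\ref{cocompact}, along a subsequence $T_{g_k}(z_k-w)\rightharpoonup U\ne0$ for some $g_k$. This sequence $g_k$ is necessarily divergent, so $T_{g_k}w\rightharpoonup0$ and $Z_k=T_{g_k}z_k\rightharpoonup U$. We may assume that $Z_k\to U$ almost everywhere and that $f_{g_k}\to h\in\HH$. As in Lemma~\ref{local}, $U\ge0$ solves \eqref{aut}.

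Put $v_k=(Z_k-U)^+$. Then $0\le v_k\le Z_k$, so $G_{g_k}(v_k)\ge0$ by Lemma~\ref{order}. Moreover,
$$
\|Z_k\|^2=\|U\|^2+\|Z_k-U\|^2+o(1)\ge\|U\|^2+\|v_k\|^2+o(1).
$$
The functions $F_{g_k}(x,Z_k)-F_{g_k}(x,v_k)$ tend to $H(U)$ almost everywhere. They are dominated by $C_0Z_k^{p-1}U$, whose integral over any set $E$ is at most $C\|U\|_{L^p(E)}$. By Vitali's theorem they converge in $L^1$. Therefore
$$
c>G_{g_k}(Z_k)\ge G_h(U)+G_{g_k}(v_k)+o(1)\ge G_h(U)+o(1).
$$
Proposition~\ref{ground}(i) now gives $c\ge c(G_h)\ge c_\infty$, a contradiction.

Thus $u_k\to w$ in $L^p$, and $f(x,u_k)\to f(x,w)$ in $L^{p/(p-1)}$. Since $G'(u_k)\to0$, it follows that $u_k\to w$ in $\D$. So $w\ge0$ is a critical point with $G(w)=c>0$. It is locally bounded \cite{BK}, and positive by the strong maximum principle.

3. For general $f$, let $G^\pm$ be the functionals with the nonlinearities $f(x,s)1_{\{\pm s>0\}}$. We claim that
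\be\label{signs}
c(G)=\min\{c(G^+),c(G^-)\}.
\ee
The inequality $\le$ follows from $G(\pm u^\pm)\le G^\pm(u)$. Conversely, let $\varphi$ be a path as in \eqref{level} with maximum $M$, and note that $G(\varphi_t)=G(\varphi_t^+)+G(-\varphi_t^-)$. For small $\delta>0$ there is a first time at which one of the two terms equals $-\delta$. Up to that time both terms are at most $M+\delta$. Hence $c(G^+)$ or $c(G^-)$ is at most $M+\delta$, and \eqref{signs} follows.

Replacing $f(x,s)$ by $-f(x,-s)$ if necessary, we may assume that $c(G)=c(G^+)$. The truncated nonlinearity satisfies \eqref{growth} and (A). It inherits (R), or the absence of positive balanced wells. By \eqref{signs} applied to each $G_h$, truncation does not decrease $c_\infty$. Steps 1 and 2 give a positive critical point of $G^+$ at the level $c(G)$, and this is a critical point of $G$.
\end{proof}

\begin{corollary}\label{cor1}
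Assume \eqref{growth} and \eqref{limits}. Suppose that the primitives of $f_+$ and $f_-$ take a positive value on each half-line. If $c(G)$ is smaller than the mountain pass levels of $f_0$, $f_+$ and $f_-$, then $c(G)$ is a critical value of $G$.
\end{corollary}
\begin{proof}
The functions $f_\pm$ are selfsimilar, so their primitives are positive at points arbitrarily close to $0$ on both sides. The same holds for $f_0$, because the uniformity in \eqref{limits} shows that $f_-$ is a limit of dilates of $f_0$. Hence (B) holds.
\end{proof}

\begin{corollary}
Let $h$ be continuous, odd and selfsimilar, that is, $h_\gamma=h$ for some $\gamma>1$, and let $\sup H>0$. Let $f$ satisfy \eqref{growth} and
$$
F(x,s)>H(s)\ \mbox{ for }s\ne0,\qquad
\frac{f(x,s)-h(s)}{|s|^{p-1}}\to0\ \mbox{ as }|x|+\big|\log|s|\big|\to\infty .
$$
Then \eqref{eq} has a solution at the level $c(G)$.
\end{corollary}
\begin{proof}
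Here $\HH$ consists of the dilates of $h$. For selfsimilar $h$ with $\sup H>0$, the supremum $\kappa_h$ is positive and attained \cite[Proposition~2.2]{T}. So $c(G)<c_\infty$ by Proposition~\ref{ground}(ii), and Corollary~\ref{cor1} applies.
\end{proof}

An example is $h(s)=|s|^{p-2}s\,(1+A\sin\log|s|)$ with any $A\in\R$. For large $A$ its primitive changes sign infinitely often, and (R) fails both near zero and near infinity.

\section{Critical case, problems with a balanced well}
We now show that Theorem~\ref{main}, and \cite[Theorem~3.2]{T}, become false if neither (B) nor (R) is assumed. Fix $\alpha\in\{0,1\}$ and put
$$
f_\circ(s)=-\alpha N(N-2)|s|^{p-2}s .
$$

\begin{theorem}\label{counter}
There is a locally Lipschitz $f$ that satisfies \eqref{growth} and \eqref{limits}, with $f_\pm=f_\circ$, such that
$$
c(G)<c_\infty<\infty
$$
and $0$ is the only critical point of $G$. The inequalities also hold for the levels defined by paths along which the energy tends to $-\infty$.

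If $\alpha=1$, then $f_\pm$ have no balanced well and $f_0$ has exactly one. If $\alpha=0$, then $f$ is nonnegative, vanishes for $s\le1/2$ and grows linearly at infinity.
\end{theorem}

The construction uses a field of extremals. Outside the unit ball, every positive decaying radial solution will follow a slope field that keeps it below the well.

\begin{proof}
1. \emph{The nonlinearity.} The functions
$$
U_\lambda(r)=\Big(\frac{\lambda}{r^2-\alpha\lambda^2}\Big)^{\frac{N-2}2},\qquad\lambda>0,\quad r>\alpha\lambda,
$$
are radial solutions of $-\Delta U=f_\circ(U)$, and their graphs fill the quadrant $r,s>0$. They satisfy $U_\lambda'=-Y(\frac1{2r},U_\lambda)$, where
$$
Y(b,s)=(N-2)s\Big(b+\sqrt{b^2+\alpha s^{4/(N-2)}}\Big),\qquad b\ge0 .
$$
Choose $\theta\in C^\infty([0,1])$ with $\theta=1$ on $[0,\frac12]$, $\theta'<0$ on $(\frac12,1)$ and $\theta(1)=0$. For $0<s\le1$ define
$$
Z(r,s)=\theta(s)Y\big(\tfrac1{2r},s\big),\qquad
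\Phi(b,s)=\theta f_\circ+\theta(1-\theta)YY_s-\theta\theta'Y^2 .
$$
Then
\be\label{field}
Z_r+\frac{N-1}rZ-ZZ_s=\Phi\big(\tfrac1{2r},s\big).
\ee
Indeed, with $\theta$ replaced by $1$ this is the equation for $U_\lambda$, and the general case follows by the product rule.

With $\sigma(s)=s^{4/(N-2)}$ we have
$$
2YY_s=\frac2sY^2+\alpha(N-2)^2s^2\sigma'\Big(1+\frac b{\sqrt{b^2+\sigma}}\Big).
$$
So $\Phi$ is nondecreasing in $b$, and strictly increasing in $b$ when $\frac12<s<1$. Let $\beta(r)=\frac1{2r}$ for $r\ge1$ and $\beta(r)=1-\frac r2$ for $r\le1$. Then $\beta$ is strictly decreasing and $\beta(r)\le\frac1{2r}$. Define
$$
f(x,s)=\begin{cases}
f_\circ(s),& s\le\frac12,\\
\Phi(\beta(|x|),s),&\frac12\le s\le1,\\
s-1+f_\circ(s-1),& s\ge1 .
\end{cases}
$$
This function is locally Lipschitz and satisfies \eqref{growth} and \eqref{limits}, with $f_\pm=f_\circ$. The limit $f_0$ is obtained by replacing $\beta$ with $0$. Since $YY_s=-f_\circ$ at $b=0$, its primitive is
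$$
F_0(s)=-\frac\alpha2(N-2)^2\theta(s)^2s^p\qquad\mbox{for }0\le s\le1 .
$$
Also $F_0>0$ just above $s=1$. Thus for $\alpha=1$ the only balanced well of $f_0$ is $s=1$.

2. \emph{The levels.} The primitives of $f_\pm$ are nonpositive, so their levels are infinite and $c_\infty=c(G_{f_0})<\infty$.

The supremum $\kappa_{f_0}>0$ is attained. Indeed, $F_0\le0$ on $(-\infty,1]$, so by Schwarz symmetrization we may take a maximizing sequence of nonnegative radially decreasing functions $v_k$ with $\|v_k\|\le1$. The sets $\{v_k>1\}$ lie in a fixed ball, and $F_0^+(s)\le\frac12((s-1)^+)^2$. By Rellich's theorem for $F_0^+$ and Fatou's lemma for $F_0^-$, a weak limit $W$ satisfies $\int F_0(W)\ge\kappa_{f_0}$. This forces $\|W\|=1$, so $W$ is a maximizer, and $W>1$ on a set of positive measure.

Since $F\ge F_0$, with strict inequality for $s>\frac12$, Proposition~\ref{ground}(ii) gives the asserted inequality for both definitions of the level.

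3. \emph{Symmetry.} Suppose that $u\ne0$ is a critical point. It is of class $C^2$. Testing the equation with $u^-$ gives $u\ge0$, and hence $u>0$. Since $f(x,s)\le Cs$ for $s\ge0$ and $u\in L^p$, the local maximum principle gives $u\to0$ at infinity. Testing with $u$ shows that $\max u>\frac12$.

We apply the method of moving planes \cite{GNN}. For $t>0$ let $x^t$ be the reflection of $x$ in $\{x_1=t\}$ and let $u_t(x)=u(x^t)$. Let $w_t=(u-u_t)^+$ on $\{x_1>t\}$ and $w_t=0$ elsewhere. The function $f$ is nonincreasing in $|x|$, and nonincreasing in $s$ for $s\le\frac12$. Hence, with the compact set $E=\{u\ge\frac12\}$,
$$
\|w_t\|^2\le C\int_Ew_t^2\le C\,|E\cap\{w_t>0\}|^{2/N}\|w_t\|^2 .
$$
So $w_t=0$ whenever this measure is small, and in particular for large $t$.

If $w_t=0$ for some $t>0$, the strong maximum principle gives either $u<u_t$ in $\{x_1>t\}$ or $u\equiv u_t$. The second case is impossible, because $u$ takes values in $(\frac12,1)$, where $f$ is strictly decreasing in $|x|$. In the first case the measure above stays small when $t$ is slightly decreased. So the plane can be moved to $t=0$. This holds in every direction, and $u$ is radial.

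4. \emph{Nonexistence.} Let $(r_0,\infty)$, $r_0\ge0$, be the largest such interval on which $u<1$. On it put $y=r^{N-1}(u'+Z(r,u))$. By \eqref{field},
\be\label{ode}
y'=Z_s(r,u)\,y+r^{N-1}\Big[\Phi\big(\tfrac1{2r},u\big)-\Phi(\beta(r),u)\Big].
\ee
For large $r$ we have $u\le\frac12$, and by the maximum principle $u$ coincides there with one of the $U_\lambda$. So $y=0$ for large $r$. The bracket in \eqref{ode} is nonnegative, and it vanishes for $r\ge1$. Integrating backwards, we find that $y\le0$ on $(r_0,\infty)$ and $y=0$ for $r>\max(r_0,1)$.

If $r_0\ge1$, then $u(r_0)=1$ and $u'(r_0)=-Z(r_0,1)=0$. Since $f(x,1)=0$, uniqueness for the radial equation gives $u\equiv1$, which is false. So $r_0<1$ and $(u-1)^+\in H^1_0(B_1)$. Testing the equation with this function gives
$$
\|(u-1)^+\|^2\le\int\big((u-1)^+\big)^2 .
$$
The first Dirichlet eigenvalue of $B_1$ exceeds $1$, so $u\le1$. By the strong maximum principle, $u<1$ everywhere. Thus $r_0=0$, and $y\le0$ means that
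$$
-u'(r)\ge Z(r,u)\ge\frac{(N-2)\,\theta(u)\,u}{r}\qquad\mbox{for all }r>0 .
$$
As $0<u(0)<1$, the right hand side is unbounded near $r=0$. This contradicts $u\in C^1$.
\end{proof}

\begin{remark}
Theorem~\ref{counter} shows that {\rm(B)} cannot be dropped. We do not claim that every family $\HH$ with a balanced well admits a counterexample. Also, without {\rm(R)} we prove compactness only for the critical sequences that approach $K$, and the critical value obtained is the level \eqref{level}.
\end{remark}

\section{Appendix}
\subsection{Second variation for a continuous nonlinearity}
For $h\in C^1$ and stable solutions, inequality \eqref{sz} is due to Sternberg and Zumbrun \cite{SZ}. In our situation there is no linearized equation and only downward perturbations are allowed, so we derive it from variations of the domain.

\begin{lemma}\label{SZ}
Every $h$-minimal solution $U$ in $\R^N$ satisfies \eqref{sz}.
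\end{lemma}
\begin{proof}
Let $X$ be a smooth vector field with compact support. For small $t$ define $U_t$ by $U_t(x+tX(x))=U(x)$, and set
$$
E(t)=\int\big[e_h(U_t)-e_h(U)\big]
=\int\Big[\Big(\frac12|(I+tDX)^{-T}\nabla U|^2-H(U)\Big)\det(I+tDX)-e_h(U)\Big].
$$
This function is smooth in $t$. Its derivatives at $0$ depend continuously on $\nabla U$ and $H(U)$ in the uniform norm on $\supp X$.

Put $\psi=X\cdot\nabla U$ and $\xi=2X\cdot\nabla\psi-X\cdot D^2U\,X$. Let $U$ and $h$ be, for the moment, arbitrary smooth functions. Then $U_t=U-t\psi+\frac12t^2\xi+O(t^3)$ and $-\int h'(U)\psi^2=\int h(U)\dv(\psi X)$, so that
\begin{align*}
E'(0)&=\int(\Delta U+h(U))\psi,\\
E''(0)&=\int\big[|\nabla\psi|^2+h(U)\dv(\psi X)-(\Delta U+h(U))\xi\big].
\end{align*}
By approximation, both identities hold for continuous $h$ and $U\in W^{2,2}_\loc\cap C^1$. For our solution they read
$$
E'(0)=0,\qquad E''(0)=\int\big[|\nabla\psi|^2-\Delta U\,\dv(\psi X)\big].
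$$

Suppose that $X\cdot\nabla U\ge\delta|X|$ everywhere, for some $\delta>0$. Then $U(x+tX(x))\ge U(x)$ for small $t>0$, that is, $0\le U_t\le U$. By \eqref{min}, $E(t)\ge0$, and hence $E''(0)\ge0$.

Fix $q>N$ and let $O=\{\nabla U\ne0\}$. The above applies to $X=\zeta\nu_n$, where $0\le\zeta\in C_0^\infty(O)$ and $\nu_n$ are smooth fields converging to $\nu$ in $W^{1,q}$ near $\supp\zeta$. Let $w=|\nabla U|$. In the limit $\psi=\zeta w$ and $\psi X=\zeta^2\nabla U$, so
$$
\int|\nabla(\zeta w)|^2\ge\int\Delta U\,\dv(\zeta^2\nabla U)=\int\big[\zeta^2|D^2U|^2+2\zeta w\,\nabla\zeta\cdot\nabla w\big].
$$
Expanding the left hand side gives $\int\A(U)^2\zeta^2\le\int w^2|\nabla\zeta|^2$. By density this holds for all $\zeta\ge0$ in $W^{1,q}$ with compact support in $O$.

Take $\zeta=\eta\chi_\eps$ with $\chi_\eps=\min(1,(w/\eps-1)^+)$. Since $w|\nabla\chi_\eps|\le2|\nabla w|1_{\{\eps<w<2\eps\}}\to0$ in $L^2_\loc$, letting $\eps\to0$ gives \eqref{sz}.
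\end{proof}

\subsection{Doubling, deformation and weak convergence}
The first statement is the continuous case of the doubling lemma of \cite{PQS}.

\begin{lemma}\label{doubling}
Let $M\ge0$ be continuous on $\overline{B_R(x_0)}$, with $M(x_0)>0$. Then there is $y$ with $M(y)\ge M(x_0)$ such that the ball with center $y$ and radius $RM(x_0)/(2M(y))$ lies in $B_R(x_0)$, and $M\le2M(y)$ on it.
\end{lemma}
\begin{proof}
Take a maximum point $y$ of $(R-|x-x_0|)M(x)$.
\end{proof}

The next two statements are taken from \cite[Lemma~2.3]{W} and \cite[Lemma~5.3]{TF}, respectively.

\begin{lemma}\label{deform}
Let $G$ be a $C^1$ functional on a Banach space $\mathcal X$, and let $S\subset\mathcal X$, $c\in\R$, $\eps,\delta>0$. Assume that $\|G'(u)\|\ge8\eps/\delta$ whenever $|G(u)-c|\le2\eps$ and $\dist(u,S)\le2\delta$. Then there is a continuous $\eta:\mathcal X\to\mathcal X$ such that $\|\eta(u)-u\|\le\delta$ for all $u$, $\eta(u)=u$ if $|G(u)-c|>2\eps$, and $G(\eta(u))\le c-\eps$ if $u\in S$ and $G(u)\le c+\eps$.
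\end{lemma}

\begin{lemma}\label{cocompact}
If $v_k$ is bounded in $\D$ and $T_{g_k}v_k\rightharpoonup0$ for every sequence $g_k$, then $v_k\to0$ in $L^{2^*}(\R^N)$.
\end{lemma}

\end{document}
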